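# Bounded solutions of the Allen–Cahn equation with nodal components of any topology, compact or not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which manifolds occur as regular components of the zero set of a bounded entire solution of the Allen–Cahn equation in $\mathbb R^d$, $d\ge3$. They are exactly the connected manifolds that embed properly as hypersurfaces. No compactness, finiteness or symmetry is required, and for $d\ge4$ every embedding occurs up to a diffeomorphism of $\mathbb R^d$. We also realize infinite, linked and nested families of hypersurfaces together with the nodal domains between them. For the Ginzburg–Landau system we realize every submanifold of codimension at least two with trivial normal bundle.

## 1. Introduction

We study the zero sets of bounded solutions of
$$\Delta u+u-u^3=0\qquad\text{in }\mathbb R^d. \tag{AC}$$
Throughout, a *submanifold* or *hypersurface* is smooth, has no boundary, and is closed as a subset of $\mathbb R^d$. It may be noncompact, have infinite topological type, and have infinitely many components. A component of $u^{-1}(0)$ is *regular* if $\nabla u\ne0$ on it.

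### Previous results

Solutions of finite Morse index are rigid. According to recent preprints, stable solutions are one-dimensional for $d=3$ [CFFFS, LLWWWW] and for $d\le7$ [O]. Finite-index solutions are one-dimensional for $4\le d\le7$ [F, LZ] and have finitely many ends for $d=3$ [LWWW]. We do not use these results.

Enciso and Peralta-Salas [EP1] asked how flexible level sets are without an index bound. They realized any finite family of **compact, unlinked** hypersurfaces as nodal components ($d\geq4$ in the arXiv version).

The level sets that arise in the analogy with minimal hypersurfaces are noncompact. To my knowledge, the noncompact ones constructed so far come from special minimal hypersurfaces or from symmetry. Examples are nondegenerate minimal surfaces of finite total curvature [dPKW], helicoids [dPMP], and minimal cones [CT, PW].

The known results are also restricted for linear equations.

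- For the Helmholtz equation, one can prescribe the type of a compact component, or a finite nesting tree [EP1, SW, CS].
- For $\Delta u=qu$ with $q\ge0$, [EP2] treats "tentacled" noncompact hypersurfaces that are of finite type or periodic.
- For Beltrami fields, [EP3] treats locally finite links.

The last two constructions give no control at infinity, so they cannot be perturbed to solutions of (AC).

### New results

**Theorem 1.** *Let $d\ge3$, let $Z\subset\mathbb R^d$ be a hypersurface, and let $E$ be a component of $\mathbb R^d\setminus Z$ that contains a half-line. There are a diffeomorphism $\Phi$ of $\mathbb R^d$ and a solution $u:\mathbb R^d\to(-1,1)$ of (AC) such that:*

1. *$\Phi(Z)$ is a union of regular components of $u^{-1}(0)$;*
2. *for every component $\Omega\neq E$ of $\mathbb R^d\setminus Z$, the set $\Phi(\Omega)$ is a nodal domain of $u$.*

*The solution tends to zero at infinity. The same holds for the Helmholtz equation $\Delta u+u=0$.*

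**Corollary 2.**

*(a) Let $d\ge4$. Theorem 1 holds for every unbounded component $E$. In particular it applies to every hypersurface that has finitely many components or has a noncompact component.*

*(b) Let $d\ge3$. A connected $(d-1)$-manifold is diffeomorphic to a regular nodal component of a bounded solution of (AC) if and only if it embeds properly in $\mathbb R^d$.*

Thus every connected orientable surface occurs in $\mathbb R^3$, whatever its genus and its space of ends. Every exotic $\mathbb R^4$ occurs in $\mathbb R^5$, because its product with a line is diffeomorphic to $\mathbb R^5$. For compact $Z$, the theorem removes the restriction on linking and nesting in [EP1].

In higher codimension the only hypothesis is the obviously necessary one.

**Theorem 3.** *Let $2\le m\le d-1$, and let $Z\subset\mathbb R^d$ be a submanifold of codimension $m$ with trivial normal bundle. There are a diffeomorphism $\Phi$ of $\mathbb R^d$ and a bounded solution $u:\mathbb R^d\to\mathbb R^m$ of $\Delta u+u-|u|^2u=0$ that vanishes transversally on $\Phi(Z)$.*

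In particular, every locally finite link in $\mathbb R^3$, with closed or unbounded components, is realized by vortex lines of an entire Ginzburg–Landau solution. Earlier results include helical filaments [DdPMR] and, for the magnetic equations in bounded domains, braided ones [EP4].

We do not control the zeros of $u$ in $\Phi(E)$. Some extra zeros are unavoidable in general, since a nonconstant bounded solution cannot have a compact zero set (see, for example, [L]). As in [EP1], our solutions have small amplitude and infinite index.

*Proof of Corollary 2.* (a) An unbounded component contains a smooth proper ray. For $d\ge4$, a diffeomorphism of $\mathbb R^d$ carries any such ray to a half-line [CKS].

(b) Necessity is clear, and sufficiency for $d\ge4$ follows from (a). A surface properly embedded in $\mathbb R^3$ is orientable. By the classification of surfaces [R], it is diffeomorphic to the boundary of a regular neighbourhood of a locally finite graph, namely a tree with loops attached. This neighbourhood embeds properly in a half-space, so Theorem 1 applies. ∎

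### Method

From [EP1] we take the idea of perturbing a small Helmholtz solution, and the use of Runge approximation and isotopy. The difficulty is that each Runge approximation amplifies the solution by an uncontrolled factor, and we need infinitely many of them in one bounded solution.

We cut $Z$ into compact pieces and place them at the corners of an infinite zigzag. Long, nearly cylindrical beams join consecutive pieces. The corners are essential. A bounded Helmholtz solution is band-limited along every line, so uniform approximation fails on a straight tube. It holds on a bent one (Lemma 5).

To solve the equation near a piece, we move the error from one nodal domain to the next until it reaches the exterior (Proposition 6). This step is inspired by the "crushed ice" effect [RT]. Finally, the beams decay slightly more slowly than the nonlinear correction, so the nodal set survives all the way to infinity.

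## 2. Two tools

Write $P=\Delta+1$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and, pointwise, $|g|_1=|g|+|\nabla g|$.

Let $G^+$ be the outgoing fundamental solution of $P$ in $\mathbb R^n$, $n\geq2$, and let $G=\operatorname{Re}G^+$. Then $PG=\delta_0$, and
$$|G|_1\le C|x|^{1-n}\quad(|x|\le1),\qquad |G|_1\le C|x|^{-\frac{n-1}2}\quad(|x|\ge1). \tag{2.1}$$
For $n\ge3$ we have $-G\sim c_n|x|^{2-n}$ at the origin, with $c_n>0$, and this asymptotic relation can be differentiated. If $\varphi$ has compact support, then $\varphi=G*P\varphi$. For $k$ supported in a fixed ball,
$$\sup|G*k|_1\le C\|k\|_{L^{2n}}. \tag{2.2}$$

A *Herglotz wave* is a real function $H(x)=\int_{S^{n-1}}g(\omega)e^{i\omega\cdot x}d\omega$ with $g$ smooth. It solves $PH=0$, and its derivatives are Herglotz waves. By stationary phase, for $|x|\geq1/2$,
$$H(x)=|x|^{-\frac{n-1}2}\sum_\pm e^{\pm i|x|}b_\pm(x),\qquad |\partial^\alpha b_\pm|\le C_\alpha|x|^{-|\alpha|}. \tag{2.3}$$

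For a closed set $K$ and a smooth function $F$, put $Z(F,K)=K\cap F^{-1}(0)$. Define the *margin* of $F$ on $K$ by
$$\mu_F=|F|+|\nabla F|\ \text{ in }\operatorname{int}K,\qquad \mu_F=|F|\ \text{ on }\partial K .$$
Two sets are *compactly isotopic* if a compactly supported ambient isotopy carries one to the other.

**Lemma 4 (stability).** *Suppose $g$ is smooth, $\mu_F>0$ and $|g|_1\le\mu_F/2$ on $K$. Then $\mu_{F+g}\ge\mu_F/2$, and an ambient isotopy supported in $K\cap\operatorname{supp}g$ carries $Z(F,K)$ to $Z(F+g,K)$.*

*Proof.* Let $F_t=F+tg$ for $0\le t\le1$. Then $\mu_{F_t}\ge\mu_F/2$. On the closed set $\mathcal Z=\{(x,t):x\in K,\ F_t(x)=0\}$ we therefore have $x\in\operatorname{int}K$, $\nabla F_t\neq0$ and $|g|\le|\nabla F_t|$.

Multiply the vector field $-g\nabla F_t/|\nabla F_t|^2$ by a cutoff that equals $1$ near $\mathcal Z$ and is supported where $x\in\operatorname{int}K$ and $|g|<2|\nabla F_t|$. The resulting field is bounded, hence complete. Its flow carries $Z(F,K)$ to $Z(F_t,K)$. ∎

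The analytic continuation in the next proof is related to the Rellich theorem in cones of [BFHT].

**Lemma 5 (Runge approximation in a cone).** *Let $K\subset\mathbb R^n$ be closed and let $e$ be a unit vector. Suppose that $x\cdot e'\le b$ for all $x\in K$ and all unit vectors $e'$ near $e$. Let $\mathcal O$ be the component of $\mathbb R^n\setminus K$ containing $\{x\cdot e>b\}$. For every $h\in C_c^\infty(\mathcal O)$ and $\varepsilon>0$ there is a Herglotz wave $H$ with $\sup_K|G*h-H|_1<\varepsilon$.*

*Proof.* These functions and their gradients vanish at infinity. By the Hahn–Banach theorem in $C_0(K)^{n+1}$, it suffices to consider a functional
$$\Lambda f=\int f\,d\nu_0+\sum_i\int\partial_if\,d\nu_i,$$
with finite real measures $\nu_i$ on $K$, that annihilates all Herglotz waves, and to prove $\Lambda(G*h)=0$. By Fubini and continuity, $\Lambda(e^{-i\omega\cdot x})=0$ for all $\omega\in S^{n-1}$.

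Fix a unit vector $\xi\perp e$ and put $\zeta(z)=\xi\cos z+e\sin z$. Then
$$\operatorname{Im}\zeta(\sigma+i\tau)=(e\cos\sigma-\xi\sin\sigma)\sinh\tau .$$
By the hypothesis on $K$, the function $z\mapsto\Lambda(e^{-i\zeta(z)\cdot x})$ is continuous on a half-strip $\{|\sigma|<\sigma_0,\ \tau\ge0\}$ and holomorphic inside. It vanishes for $\tau=0$, so it vanishes identically.

Taking $z=i\tau$, and also using the real plane waves, we find that $\Lambda$ annihilates
$$e_\eta(x)=e^{-i(\eta\cdot x+\kappa\, e\cdot x)}\qquad\text{for every }\eta\perp e.$$
Here $\kappa=\sqrt{1-|\eta|^2}$ if $|\eta|\le1$, and $\kappa=i\sqrt{|\eta|^2-1}$ otherwise.

Let $\varphi\in C_c^\infty(\{y\cdot e>b+1\})$ be real. Taking the Fourier transform in $e^\perp$ gives, for $x\cdot e\le b+\frac12$,
$$G^+*\varphi(x)=(2\pi)^{1-n}\int_{e^\perp}\frac{e_\eta(x)}{2i\kappa}\left(\int\varphi(y)e^{i(\eta\cdot y+\kappa\, e\cdot y)}dy\right)d\eta .$$
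This integral and its $x$-gradient converge absolutely and uniformly: $1/|\kappa|$ is locally integrable, and the integrand decays exponentially in $\eta$. Hence $\Lambda(G^+*\varphi)=0$, and so $\Lambda(G*\varphi)=0$.

The function $\Theta(y)=\Lambda(G(\cdot-y))$ solves $P\Theta=0$ off $K$. We have shown that it vanishes on a half-space. By analyticity it vanishes on $\mathcal O$. Thus $\Lambda(G*h)=\int\Theta h=0$. ∎

## 3. Solving the Helmholtz equation at a corner

A *pattern* is a pair $(F,K)$, with $F$ smooth and $K\subsetneq\mathbb R^n$ closed, such that:

- $\inf_K\mu_F>0$, and $F<0$ on $\partial K$;
- $\mathbb R^n\setminus K$ lies in a single component of $\mathbb R^n\setminus Z(F,K)$.

We call that component the *exterior* and the others *inner domains*. Inner domains lie in $\operatorname{int}K$. On the part of $K$ in the exterior, $F$ is negative. Perturbations as in Lemma 4 preserve patterns.

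A *profile* is a pattern $(\psi,D)$ with $D$ compact and $\psi$ a Herglotz wave. We allow the empty profile $(0,\emptyset)$.

For $d\geq3$ and $s=\pm1$, let
$$\pi_s(x)=\Big(\frac{x_2-sx_1}{\sqrt2},x_3,\dots,x_d\Big),\qquad V_s=\{x_2=s|x_1|,\ x_3=\dots=x_d=0\}.$$
Given profiles $(\psi_\pm,D_\pm)$ in $\mathbb R^{d-1}$, put $\Psi_\pm=\psi_\pm\circ\pi_{\pm s}$. Then $P\Psi_\pm=0$.

A *corner* with sign $s$ and these profiles is a pattern $(F,K)$ in $\mathbb R^d$ such that, for some $T$, the set $K\cap\{|x_1|\le T\}$ is compact and
$$F=\Psi_\pm,\qquad K=\pi_{\pm s}^{-1}(D_\pm)\qquad\text{in }\{\pm x_1\ge T\}.$$
The set $K$ lies within a bounded distance of $V_s$. Lemma 5 therefore applies to it with $e=-se_2$.

**Proposition 6.**

*(a) Every compact hypersurface of $\mathbb R^n$, $n\ge2$, is compactly isotopic to $Z(\psi,D)$ for some profile $(\psi,D)$.*

*(b) For every corner $(F,K)$ there are a corner $(F',K')$ with the same sign and profiles, and a Herglotz wave $H$, such that $Z(F',K')$ is compactly isotopic to $Z(F,K)$ and*
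$$|\Psi_-+\Psi_++H-F'|_1\le\mu_{F'}/10\quad\text{on }K'. \tag{3.1}$$

### Proof of (b)

**Setup.** There are finitely many inner domains. Call one *roomy* if it contains a closed ball whose first Dirichlet eigenvalue is less than $1$. A compactly supported isotopy can carry disjoint small balls to disjoint large ones. Applying it to $F$ and $K$, we may assume that all inner domains are roomy.

Consider the class
$$\mathcal A=\{\Psi_-+\Psi_++G*h:\ h\in C_c^\infty(\mathbb R^d)\}.$$
It is invariant under adding functions in $C_c^\infty$. We call $h=Pv$ the *source* of $v\in\mathcal A$. By (2.1) and (2.3), $|v-F|_1\to0$ at infinity in $K$.

Let $\chi_R=\chi(\cdot/R)$ be a standard cutoff, equal to $1$ on $B_R$, and set $v^R=\chi_Rv+(1-\chi_R)F$. Call $v\in\mathcal A$ *good* if $(v,K)$ is a pattern and $Z(v^R,K)$ is compactly isotopic to $Z(F,K)$ for all large $R$.

By Lemma 4, the function $\chi_RF+(1-\chi_R)(\Psi_-+\Psi_+)$ is good for large $R$, and its inner domains are roomy. Two operations preserve goodness:

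- **(G1)** adding $G*k$, where $k\in C_c^\infty$ and $|G*k|_1\le\mu_v/4$ on $K$;
- **(G2)** changing $v$ in a compact subset of $\operatorname{int}K$, provided its zeros in $K$ stay regular and change by an isotopy compactly supported in $\operatorname{int}K$.

For (G1), apply Lemma 4 to $v$ and to $v^R$. Statement (G2) is immediate.

We identify complementary components through these isotopies. A sufficiently small perturbation does not move the nodal set across a given compact set disjoint from it. We use this for the large balls and for the supports of sources.

Our aim is a good $v$ whose source is supported in the exterior.

**Step 1: moving the source off the nodal set.** Let $v$ be good, with source $h$, and write $Z=Z(v,K)$. Choose $k\in C_c^\infty(\operatorname{int}K)$ with $k=-h/(2|\nabla v|^2)$ on $Z$. The function $ve^{kv}$ has the same zeros as $v$, and
$$P(ve^{kv})=h+2k|\nabla v|^2=0\quad\text{on }Z.$$
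So we may assume that $h=0$ on $Z$.

Let $h_\varepsilon$ be $h$ times a cutoff that equals $1$ within distance $\varepsilon$ of $Z$ and vanishes beyond distance $2\varepsilon$. Then $|h_\varepsilon|\le C\varepsilon$, and its support has measure $O(\varepsilon)$. By (2.2), $\sup|G*h_\varepsilon|_1=o(\varepsilon)$.

On $K\cap\operatorname{supp}(h-h_\varepsilon)$ we have $|v|\ge c\varepsilon$. Hence, for small $\varepsilon$, the function $v-G*h_\varepsilon$ is good and its source is supported away from its nodal set in $K$.

**Step 2: moving the source to a neighbouring domain.**

*Claim.* Let $v$ be good, with source supported away from $Z(v,K)$. Let $\Omega$ be a roomy inner domain and $\Omega'$ an adjacent component, possibly the exterior. Then $v$ can be replaced by a good function, again with source supported away from its nodal set, such that:

- the source vanishes in $\Omega$;
- the source is unchanged in the components other than $\Omega$ and $\Omega'$;
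- roomy domains other than $\Omega$ stay roomy.

We treat the case $v>0$ in $\Omega$; in the other case all signs are reversed. Let $f\in C_c^\infty(\Omega)$ be the part of the source in $\Omega$.

*(i) We make $f$ nonnegative.* Take a smooth bounded connected open set $\Omega_0\Subset\Omega$ containing $\operatorname{supp}f$ and the large ball. Its first Dirichlet eigenvalue satisfies $\lambda<1$. The positive first eigenfunction, extended by zero, satisfies $P\varphi\ge(1-\lambda)\varphi$ as a distribution.

After mollification, the same inequality holds for a nonnegative $\varphi\in C_c^\infty(\Omega)$ that is positive on $\operatorname{supp}f$. Adding a large multiple of $\varphi$ to $v$ leaves the nodal set unchanged and gives $f\ge0$.

*(ii) We split $f$ into small bumps.* Fix $c,C>0$ with $v>c$ and $|v|_1<C$ on $\operatorname{supp}f$. Let $r>0$ be small in terms of $c$, $C$ and $d$.

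By Vitali's covering theorem, $f$ can be approximated in $L^{2d}$ by a finite sum $\sum b_i$ of the following kind. Each $b_i\geq0$ is smooth, nonzero, radial about a point $x_i$, and compactly supported in $B(x_i,r_i)$. The radii satisfy $r_i\le r$, and the closed balls are disjoint and lie in $\{f>0\}$.

Add $G*(\sum b_i-f)$ to $v$. By (2.2) and (G1), we may assume that the source in $\Omega$ is $\sum b_i$, and that the bounds $v>c$ and $|v|_1<C$ still hold on the balls.

*(iii) We concentrate each bump in a negative bubble.* Let $J$ be the radial solution of $PJ=0$ with $J(0)=1$. We may assume $\frac12\le J\le1$ on $[0,r]$. In the $i$-th ball, with $\rho=|x-x_i|$, put
$$I(\rho)=\int_\rho^{r_i}\tau^{d-1}J(\tau)b_i(\tau)\,d\tau,\qquad q(\rho)=\int_\rho^{r_i}\frac{I(\tau)}{\tau^{d-1}J(\tau)^2}\,d\tau .$$
For $\rho>0$,
$$P(Jq)=J^{-1}\rho^{1-d}(\rho^{d-1}J^2q')'=b_i.$$
Also, $q$ vanishes near $r_i$ and tends to $+\infty$ at $0$. Since $I$ is nonincreasing and $d\ge3$, we have $q\le4\rho|q'|$. Thus, at every zero of $v/J-q$,
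$$\partial_\rho(v/J-q)\ge-C'+\frac c{4r}>0,$$
where $C'$ depends only on $C$ and $d$. So $v-Jq$ has exactly one zero on each radius, and this zero is transversal. The zeros form a star-shaped sphere $S_i$.

Replace $v$ by $v-Jq$ in each ball, and smooth it near $x_i$ while keeping it negative there. We obtain $v_1\in\mathcal A$ with positive margin and nodal set $Z(v,K)\cup\bigcup_i S_i$. Its source in $\Omega$ is supported inside the spheres $S_i$.

*(iv) We join the bubbles to $\Omega'$.* Since $d\ge3$, there are disjoint smooth compact arcs $\gamma_i\subset\operatorname{int}K$ with the following properties. The arc $\gamma_i$ starts inside $S_i$, crosses $S_i$, runs through $\Omega$ outside the bubbles, crosses into $\Omega'$, and stops. Both crossings are orthogonal.

Let $\gamma=\bigcup\gamma_i$, and let $U=-G*(\text{arclength on }\gamma)$. Then $PU=0$ off $\gamma$, and $U\to+\infty$ at $\gamma$. Outside any neighbourhood of $\gamma$, $|U|_1$ is bounded.

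Along $\gamma_i$ take Fermi coordinates $(t,y)\in\mathbb R\times\mathbb R^{d-1}$. Correct $t$ by $O(|y|^2)$ so that the two crossed hypersurfaces become $\{t=t_0\}$ and $\{t=t_1\}$. Near $[t_0,t_1]\times\{0\}$, the function $v_1$ is then $(t-t_0)(t_1-t)$ times a positive smooth function. In particular, $\partial_{|y|}\log v_1$ is bounded for $t_0<t<t_1$.

Rescale the integral defining $U$ by $|y|$ and use the asymptotics of $G$. This gives, uniformly for $t\in[t_0,t_1]$ as $y\to0$,
$$\partial_{|y|}U=-(c_d'+o(1))|y|^{2-d},\qquad 0<U\le C|y|^{3-d}\log\frac1{|y|},$$
with $c_d'>0$. Hence $\partial_{|y|}\log U\to-\infty$. So there is $r_0>0$ such that
$$\partial_{|y|}(U/v_1)<0\qquad\text{for }t_0<t<t_1,\ 0<|y|\le r_0. \tag{3.2}$$

Choose a cutoff $\theta\in C_c^\infty(\operatorname{int}K)$, with $0\le\theta\le1$, equal to $1$ near $\gamma$ and supported where $U>0$. On the set $\{v_1\ge0\}$ we impose two further conditions. There $\theta$ vanishes outside the cylinders $\{t_0\le t\le t_1,\ |y|<r_0\}$. Inside these cylinders it is a positive nonincreasing function of $|y|$.

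For $\varepsilon>0$, let $\tilde U$ be a smooth function equal to $U$ outside a tiny neighbourhood of $\gamma$. Arrange that on the closure of this neighbourhood $\theta=1$, and both $\varepsilon U$ and $\varepsilon\tilde U$ exceed $|v_1|+1$. Then $P\tilde U\in C_c^\infty$ and $\tilde U=G*P\tilde U$.

Set $v_2=v_1-\varepsilon\theta\tilde U$. It is negative wherever $v_1$ is. By (3.2), for each $t\in(t_0,t_1)$ it has exactly one zero on each radius of the disc $|y|<r_0$, and this zero is transversal. At its remaining zeros in $K$ we have $\theta=0$ and $\nabla v_2=\nabla v_1\ne0$.

So the nodal set of $v_2$ is regular, and it is obtained by joining each $S_i$ to $Z(v,K)$ with a tube along $\gamma_i$. Each bubble and its tube form a finger of $\Omega'$, which can be retracted along $\gamma_i$. By (G2), applied to $v$ and $v_2$, the function $v_2$ is good.

Finally, put
$$\tilde v=v_1-\varepsilon\tilde U=v_2-\varepsilon(1-\theta)\tilde U .$$
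On the support of $1-\theta$, both $|\tilde v-v_2|_1$ and $|v_2-v_1|_1$ are $O(\varepsilon)$. By (G1), $\tilde v$ is good for small $\varepsilon$. Its source is $Pv_1-\varepsilon P\tilde U$. The parts of this source in the bubbles and near the arcs now lie in $\Omega'$. This proves the Claim.

Choose a spanning tree of the adjacency graph of the complementary components, rooted at the exterior. Apply the Claim to the inner domains in order of decreasing distance from the root, taking $\Omega'$ to be the parent of $\Omega$. A cleared domain never receives a source again. After finitely many steps we have a good $v$ whose source $h$ is supported in the exterior.

**Step 3: removing the source.** Choose a connected open set $O$, relatively compact in the exterior, that contains $\operatorname{supp}h$ and meets the half-space $\{x\cdot e>b\}$ of Lemma 5. Put $K'=K\setminus O$. Then $(v,K')$ is a pattern with the same nodal set.

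Lemma 5, applied to $K'$, gives a Herglotz wave $H$ with $\sup_{K'}|G*h-H|_1$ as small as we wish. Take $F'=v^R$ with $R$ large. Then $(F',K')$ is a corner with the required nodal set, and (3.1) holds. ∎

### Proof of (a)

Suppose first that $n\ge3$. Every hypersurface of $\mathbb R^n$ is the regular zero set of a smooth function. Choose this function negative on the unbounded component, let $K$ be a large ball, and cut the function off outside $K$. This gives a corner in $\mathbb R^n$ with empty profiles. By (b) and Lemma 4, $(H,K')$ is the required profile.

For $n=2$ we use a theorem of Sarnak and Wigman [SW, Theorem 1.1(2) and §5]; see also [CS, Theorem 2].

> For every finite rooted tree there is an entire solution of $P\psi=0$ in $\mathbb R^2$, with $0$ a regular value, that has a closed nodal curve whose interior nodal domains are nested according to that tree.

They show that this occurs with positive probability for the monochromatic Gaussian field, for which $0$ is almost surely a regular value.

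A finite system of disjoint circles in the plane is determined up to compact isotopy by its nesting. For each outermost circle take a solution as above. Translate these solutions so that the corresponding discs are far apart, and choose their signs to be negative just outside the discs. Let $D$ be the union of slightly larger closed topological discs.

Cutting off the solutions gives $\varphi\in C_c^\infty$ such that $(\varphi,D)$ is a pattern and $P\varphi=0$ near $D$. Since $\mathbb R^2\setminus D$ is connected and $\varphi=G*P\varphi$, Lemmas 5 and 4 finish the proof. ∎

## 4. Cutting the hypersurface into corners

Let $Z$ and $E$ be as in Theorem 1, and write $x=(x_1,x')$.

**Making the height proper.** We may assume $\{x_1\le0,\ x'=0\}\subset E$. After a diffeomorphism $(x_1,x')\mapsto(x_1,\lambda(x_1)x')$ with $\lambda$ large, $E$ contains the cone $\{|x'|\le-x_1\}$.

Next apply a diffeomorphism $r\omega\mapsto r\phi_r(\omega)$. Here $\phi_r$ is the identity for $r\le1$ and follows the gradient flow of $\omega_1$ on the sphere. For $r\ge2$ it moves all directions outside the cone into $\{\omega_1\ge\frac12\}$. Now $x_1$ is proper and bounded below on $Z$, and $E$ contains a half-space $\{x_1\ll0\}$.

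**Choosing the cuts.** By Sard's theorem and a reparametrization of $x_1$, we may assume that $Z\subset\{x_1>0\}$ and that all integers are regular values of $x_1|_Z$. The slices $N_i=\{x':(i,x')\in Z\}$ are compact hypersurfaces of $\mathbb R^{d-1}$, and $N_0=\emptyset$.

By isotopy extension and Proposition 6(a), a further diffeomorphism preserving $x_1$ gives
$$Z\cap\{|x_1-i|\le\tfrac14\}=[i-\tfrac14,i+\tfrac14]\times N_i,\qquad N_i=Z(\psi_i,D_i),$$
where $(\psi_i,D_i)$ is a profile. We use the empty profile when $N_i=\emptyset$.

For $i\ge1$, let $Z_i$ be $Z\cap\{i-1\le x_1\le i\}$, prolonged by half-cylinders over $N_{i-1}$ and $N_i$. We call the hypersurfaces $Z_i$ and $\mathbb R\times N_i$ *pieces*.

**Turning a piece into a corner.** Fix
$$p=9/10 .$$
Let $Y$ be a piece with left and right profiles $(\psi_\pm,D_\pm)$, cylindrical for $|x_1|\ge T-2$. Let $f$ be a smooth function with regular zero set $Y$ that is negative for large $|x'|$.

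On $\{\pm x_1\ge T-2,\ x'\in D_\pm\}$, the functions $f$ and $\psi_\pm(x')$ have the same regular zero set. They also have the same sign, because both are negative in the exterior of the slice and change sign across each component of the slice.

Using cutoffs in $x_1$, let $F$ be a convex interpolation between $f$ on $\{|x_1|\le T-1\}$, the function $2^p\psi_-(x')$ on $\{x_1\le-T\}$, and $\psi_+(x')$ on $\{x_1\ge T\}$. For large $A$, let
$$K=\{|x_1|\le T-2,\ |x'|\le A\}\cup\bigcup_\pm\{\pm x_1\ge T-2,\ x'\in D_\pm\}.$$
Then $(F,K)$ is a pattern with nodal set $Y$.

Fix a smooth function $\varsigma$ with $\varsigma(t)=|t|$ for $|t|\ge1$. Pull the pattern back by the diffeomorphism
$$\mathcal S_s(x)=\Big(x_1,\frac{x_2-s\varsigma(x_1)}{\sqrt2},x_3,\dots,x_d\Big).$$
This gives a corner with sign $s$, profiles $2^p\psi_-$ and $\psi_+$, and nodal set $\mathcal S_s^{-1}(Y)$.

For each piece and each sign, apply Proposition 6(b) once and for all. We call the resulting corner, together with its Herglotz wave, the *model* of that piece and sign.

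## 5. The Helmholtz solution

### Beams

Fix a nonzero even function $\alpha\in C_c^\infty(-1,1)$ with $\alpha\geq0$, and let $a(\tau)=\int\alpha(\xi)\cos(\xi\tau)\,d\xi$. Normalize it so that $a(\pm1/\sqrt2)=1$. Then $a\ge\cos1>\frac12$ on $[-1,1]$.

For a Herglotz wave $\psi$ on $\mathbb R^{d-1}$ and $R\ge2$, define the *beam*
$$B(t,y)=\int\alpha(\xi)\cos(\xi t/R)\,\psi\big(\sqrt{1-\xi^2/R^2}\;y\big)\,d\xi .$$
It solves $PB=0$ on $\mathbb R\times\mathbb R^{d-1}$.

**Lemma 7.** *There is a constant $C_\psi$, independent of $R$, such that*
$$|B-a(t/R)\psi(y)|_1\le C_\psi\langle y\rangle R^{-2}, \tag{5.1}$$
$$|B|_1\le C_\psi\min\{\langle y\rangle^{-1/2},\ R/|(t,y)|\}, \tag{5.2}$$
$$\|B\|_{L^6(|(t,y)|\ge r)}\le C_\psi\min\{R^{1/6},\ R^{5/6}r^{-1/2}\}\qquad(r>0). \tag{5.3}$$

*Proof.* Estimate (5.1) holds because $\psi$ has bounded derivatives. For the others, put $\ell=1+|y|/R^2$, and note that $\ell\le2\langle y\rangle$. We claim that
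$$|B|_1\le C\langle y\rangle^{-\frac{d-2}2}\,\ell^{-1/2}\Big(1+\frac{|t|}{R\ell}\Big)^{-1}. \tag{5.4}$$
For $|y|\le1$, this follows from the trivial bound and one integration by parts in $\xi$.

For $|y|\ge1$, use (2.3) in $\mathbb R^{d-1}$. It expresses $B$ and its first derivatives as $|y|^{-(d-2)/2}$ times a sum of oscillatory integrals in $\xi$. Their amplitudes are uniformly bounded in $C^1$, and their phases are
$$\pm\frac{t}{R}\,\xi\pm\frac{|y|}{R^2}\,\phi_R(\xi),\qquad\phi_R(\xi)=R^2\big(\sqrt{1-\xi^2/R^2}-1\big).$$
The functions $\phi_R$ are uniformly bounded in $C^2[-1,1]$, and $|\phi_R''|\ge1$. Van der Corput's lemma bounds each integral by $C\ell^{-1/2}$. When $|t|/R$ exceeds a large multiple of $\ell$, integration by parts bounds it by $CR/|t|$. This proves (5.4), and (5.2) follows.

To prove (5.3), integrate the sixth power of (5.4), first in $t$ and then in $\rho=|y|$. Use $\langle\rho\rangle^{-3(d-2)}\rho^{d-2}\le\langle\rho\rangle^{-2}$.

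- The whole integral is at most $CR\int_0^\infty\langle\rho\rangle^{-2}\ell^{-2}d\rho\le CR$.
- The part with $\rho\ge r/2$ is at most $CR^5\int_{r/2}^\infty\rho^{-4}d\rho\le CR^5r^{-3}$.
- For $\rho\le r/2$, the integral over $|t|\ge r/2$ of the sixth power of the last factor is at most $CR\ell(R\ell/r)^4$. This part contributes at most $CR^5r^{-4}\int_0^r\langle\rho\rangle^{-2}\ell^2d\rho\le CR^5r^{-3}$. ∎

### Placing the models

Say that a model $(F,K,H)$ has *size at most $M$* if:

- $T\le M$, the set $K$ lies within distance $M$ of $V_s$, and the isotopy in Proposition 6(b) is supported in $\{|x_1|\le M\}$;
- $\mu_F\ge1/M$ on $K$, and $|H|_1\le M\langle x\rangle^{-(d-1)/2}$;
- both profiles satisfy $|\psi|_1\le M\langle y\rangle^{-1/2}$ and $C_\psi\le M$.

Every model has finite size. Let $j_*$ be a large integer, depending only on $d$ and the fixed cutoffs. Choose integers $j_*\le j_1<j_2<\cdots$ such that the models of $Z_i$ and $\mathbb R\times N_i$, with both signs, have size at most $j_i$.

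To the index $j=j_i$ assign the piece $Z_i$. To each $j$ with $j_i<j<j_{i+1}$ assign $\mathbb R\times N_i$. Let $(F_j,K_j,H_j)$ be the model of the assigned piece with sign $s_j=(-1)^j$. Thus **the $j$-th model has size at most $j$**.

Denote its right profile function by $\varphi_j$. Its left profile function is $2^p\varphi_{j-1}$, where $\varphi_{j_1-1}=0$. In the rest of this section, $C$ and $c$ do not depend on $Z$ or on the indices.

Put
$$R_j=2^j,\qquad Q_j=\big(2^j,\,-(-2)^j/3,\,0,\dots,0\big).$$
The $j$-th *edge* $[Q_j,Q_{j+1}]$ has slope $s_j$ and length $\sqrt2R_j$. It lies on the line $x_1-s_jx_2=\frac43R_j$ of the $(x_1,x_2)$-plane.

Let $t$ be the arclength coordinate along this edge, measured from its midpoint, and let $y=\pi_{s_j}(x-Q_j)$. In these orthonormal coordinates, let $B_j$ be the beam with $\psi=\varphi_j$ and $R=R_j$, and let $a_j=a(t/R_j)$. Define
$$w=\sum_{j\ge j_1}R_j^{-p}\big(B_j+H_j(\cdot-Q_j)\big).$$
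The series converges uniformly together with its gradient, so $Pw=0$.

Let $X$ be the Banach space of continuous functions with finite norm
$$\|u\|_X=\sup\langle x\rangle^{1/2}|u|+\sup_{r\ge1}r^{1/2}\|u\|_{L^6(|x|\ge r)}.$$
The midpoint of the $j$-th edge is within $2R_j$ of the origin. So (5.2) and (5.3) give $\|B_j\|_X\le CjR_j^{5/6}$. Since $d\ge3$, we also have $\|H_j(\cdot-Q_j)\|_X\le CjR_j^{1/2}$. As $p>5/6$, it follows that
$$w\in X. \tag{5.5}$$

### A comparison function

In the slab $\Sigma_j=\{\frac34R_j\le x_1\le\frac32R_j\}$ write $z=x-Q_j$. Fix a smooth function $\beta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. On $\Sigma_j$, set
$$A_j=\beta(z_1)a_j+(1-\beta(z_1))a_{j-1},\qquad F^*=R_j^{-p}A_jF_j(z),$$
and let
$$K^*=\bigcup_j\big((Q_j+K_j)\cap\Sigma_j\big).$$
Put $F^*=0$ to the left of the first slab.

Near the common face of $\Sigma_j$ and $\Sigma_{j+1}$, both definitions of $F^*$ equal $R_j^{-p}a_j\varphi_j(y)$. The two cylinders defining $K^*$ also agree there. So $F^*$ is smooth and $K^*$ is closed.

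Points of $K^*\cap\Sigma_j$ lie within $Cj$ of the two half-edges that meet at $Q_j$. Moreover, $a_j(Q_j)=a_{j-1}(Q_j)=1$, and both functions have gradient $O(R_j^{-1})$. For large $j_*$ it follows that, on $K^*\cap\Sigma_j$,
$$A_j\ge\tfrac12,\qquad|\nabla A_j|\le \frac{Cj}{R_j},\qquad \mu_{F^*}\ge R_j^{-p}(A_j-|\nabla A_j|)\,\mu_{F_j}\ge\frac{R_j^{-p}}{4j}. \tag{5.6}$$

**Lemma 8.** *There is a diffeomorphism $\Phi_0$ of $\mathbb R^d$ with $\Phi_0(Z)=Z(F^*,K^*)$ and $\mathbb R^d\setminus K^*\subset\Phi_0(E)$.*

*Proof.* Start from the normal form of Section 4 and apply three diffeomorphisms.

1. Reparametrize $x_1$, stretching the product regions, so that the nontrivial part of $Z_i$ is translated by $R_{j_i}$.
2. Apply the inverse of $x\mapsto(x_1,(x_2-\sigma(x_1))/\sqrt2,x_3,\dots,x_d)$. Here $\sigma$ is a smooth function equal to $-(-2)^j/3+s_j\varsigma(x_1-R_j)$ in $\Sigma_j$.
3. In each slab apply the translated isotopy of Proposition 6(b). These isotopies have disjoint, locally finite supports.

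The result is $Z(F^*,K^*)$, and $\Phi_0(E)$ is the component containing $\{x_1\ll0\}$.

A point of $\Sigma_j\setminus K^*$ lies in the exterior of the translated $j$-th model. It can therefore be joined, avoiding the nodal set of that model, to a point with $x_3$ large. The model is cylindrical outside the slab, so the path can be retracted into $\Sigma_j$ along the cylinder directions. Points of $\Sigma_j$ with $x_3$ large belong to $\Phi_0(E)$. ∎

**Lemma 9.** *If $j_*$ is large, then $|w-F^*|_1\le\mu_{F^*}/4$ on $K^*$.*

*Proof.* We work on $K^*\cap\Sigma_j$.

*Distant terms.* On the two half-edges at $Q_j$ we have
$$x_1-s_jx_2\in[\tfrac56R_j,\tfrac43R_j],\qquad x_1+s_jx_2\in[\tfrac23R_j,\tfrac53R_j].$$
Let $\rho_{ij}=\max(R_i,R_j)$. It follows that the distance to the axis of $B_i$ is at least $c\rho_{ij}$ for $i\notin\{j-1,j\}$. The distance to $Q_i$ is at least $c\rho_{ij}$ for $i\ne j$.

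By (5.2), each corresponding term of $w$ is bounded in $|\cdot|_1$ by
$$CiR_i^{-p}\min\{\rho_{ij}^{-1/2},R_i/\rho_{ij}\}\le Ci\,\rho_{ij}^{-p-(1-p)/2}.$$
Here we used $\min(\lambda,\lambda')\le\lambda^{1-p}\lambda'^{\,p}$. The sum of these terms is at most $Cj^2R_j^{-p-1/20}$.

*Nearby terms.* Let $\Psi_\pm$ belong to the $j$-th model, and put $W_j=\Psi_-+\Psi_++H_j$, all evaluated at $z$. By (5.1), $R_j^p$ times the sum of the three remaining terms of $w$ equals
$$a_{j-1}\Psi_-+a_j\Psi_++H_j$$
up to an error of at most $Cj/R_j$ in $|\cdot|_1$. This expression differs from $A_jW_j$ by
$$(a_{j-1}-A_j)\Psi_-+(a_j-A_j)\Psi_++(1-A_j)H_j. \tag{5.7}$$
Each of the three coefficients is bounded in $|\cdot|_1$ by $C\langle z\rangle/R_j$.

The first coefficient vanishes for $z_1\le-1$. On $K_j\cap\{z_1\ge-1\}$ we have $|\pi_{-s_j}z|\ge|z|-Cj$, because consecutive edges are perpendicular. Hence $|\Psi_-|_1\le Cj^2\langle z\rangle^{-1/2}$ there. The second term is symmetric, and $|H_j|_1\le j\langle z\rangle^{-1}$. Since $|z|\le CR_j$, expression (5.7) is bounded in $|\cdot|_1$ by $Cj^2R_j^{-1/2}$.

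*Conclusion.* Combining these bounds with (3.1) gives
$$R_j^p\,|w-F^*|_1\le\tfrac1{10}(A_j+|\nabla A_j|)\,\mu_{F_j}+Cj^2R_j^{-1/20}.$$
Now use (5.6) and $\mu_{F_j}\ge1/j$. ∎

Together with (5.5), Lemmas 4, 8 and 9 prove Theorem 1 for the Helmholtz equation, with $u$ a small multiple of $w$.

## 6. The nonlinear equation

Small solutions of the cubic Helmholtz equation were constructed in $L^q$ spaces in [G] and in weighted spaces in [EP1]. We need a space that contains the beams and still gives pointwise control of the correction. The space $X$ does both.

We use the Agmon–Hörmander estimate [AH] in the following form. If $h$ is supported in the ball $\{|x|\le2\rho\}$ and $r,\rho\ge1$, then
$$\|G*h\|_{L^2(|x|\le 2r)}\le C(r\rho)^{1/2}\|h\|_{L^2}. \tag{6.1}$$

**Lemma 10.** *Let $d\ge3$ and $\|u_i\|_X\le1$ for $i=1,2,3$. Then $v=G*(u_1u_2u_3)$ is well defined, solves $Pv=u_1u_2u_3$, and satisfies*
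$$\|v\|_X\le C,\qquad |v|_1\le C\langle x\rangle^{-1}\log(2+|x|).$$

*Proof.* Let $\mathcal C_1=\{|x|<2\}$, and let $\mathcal C_\rho=\{\rho\le|x|<2\rho\}$ for $\rho=2,4,\dots$. Let $h_\rho$ be the restriction of $u_1u_2u_3$ to $\mathcal C_\rho$. Then
$$\|h_\rho\|_{L^\infty}+\|h_\rho\|_{L^2}\le C\rho^{-3/2}.$$
Fix a dyadic $r$ and $x\in\mathcal C_r$. If $\rho\le r/4$, then (2.1) gives
$$|G*h_\rho|_1(x)\le Cr^{-\frac{d-1}2}\rho^{\frac d2}\rho^{-\frac32}\le Cr^{-1}.$$
If $\rho>r/4$, the part of the convolution with $|x-y|\le1$ is $O(\rho^{-3/2})$. By (2.1) and Cauchy–Schwarz, the rest is at most $C\rho^{1/2}\rho^{-3/2}$. In both cases,
$$|G*h_\rho|_1\le C/\max(r,\rho)\quad\text{on }\mathcal C_r. \tag{6.2}$$
Summing over $\rho$ proves convergence, the equation, and the pointwise bound.

By (6.1), $\|G*h_\rho\|_{L^2(\mathcal C_r)}\le Cr^{1/2}\rho^{-1}$. Interpolating with (6.2),
$$\|G*h_\rho\|_{L^6(\mathcal C_r)}\le C(r^{1/2}\rho^{-1})^{1/3}r^{-2/3}=Cr^{-1/2}\rho^{-1/3}.$$
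Summing over $\rho$, and then over the exterior annuli, gives $\|v\|_X\le C$. ∎

**Proof of Theorem 1.** By (5.5) and Lemma 10, for small $\delta>0$ the map
$$u\mapsto\delta w+G*(u^3)$$
is a contraction of the closed ball of radius $2\delta\|w\|_X$ in $X$. Its fixed point $u$ solves $Pu=u^3$, which is (AC). It is smooth by elliptic regularity, and $|u|\le C\delta\langle x\rangle^{-1/2}<1$.

On $K^*\cap\Sigma_j$, Lemma 10 gives
$$|u/\delta-w|_1\le C\delta^2\|w\|_X^3\,jR_j^{-1}.$$
Since $p<1$, (5.6) shows that this is at most $\mu_{F^*}/4$ for all $j$ simultaneously, once $\delta$ is small. By Lemma 9,
$$|u/\delta-F^*|_1\le\mu_{F^*}/2\quad\text{on }K^*.$$

Lemma 4 now gives a diffeomorphism $\Phi_1$, supported in $K^*$, that carries $Z(F^*,K^*)$ to $Z(u,K^*)$. It also shows that $\nabla u\ne0$ on the latter set. With $\Phi=\Phi_1\circ\Phi_0$, statement 1 follows.

If $\Omega\ne E$ is a component of $\mathbb R^d\setminus Z$, then $\Phi(\Omega)\subset K^*$ by Lemma 8. So $u$ has no zero in $\Phi(\Omega)$, and it vanishes on the boundary of this set. This is statement 2. ∎

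## 7. Proof of Theorem 3

All functions now take values in $\mathbb R^m$. The proof follows the same steps with the changes below. It is simpler because a submanifold of codimension at least two does not separate.

**Margins.** In the definition of $\mu_F$, replace $|\nabla F|$ by the least of the $m$ singular values of $DF$. In $|g|_1$ use the operator norm of $Dg$. Lemma 4 holds with the vector field
$$-DF_t^{\mathsf T}(DF_tDF_t^{\mathsf T})^{-1}g.$$
The differential $DF$ frames the normal bundle of $Z(F,K)$, and the isotopy preserves this framing up to homotopy. A pattern is now any pair $(F,K)$ with $\inf_K\mu_F>0$.

**Proposition 6.** In Step 1, replace $ve^{kv}$ by $v+k|v|^2$. Here $k$ is $\mathbb R^m$-valued and equals $-h/(2\sum_i|\nabla v_i|^2)$ on the nodal set. We take its support so close to the nodal set that $|k||v|\le\frac12$. This changes neither the nodal set nor its framing, and it makes the source vanish on the nodal set.

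There are no inner domains, so Step 2 is omitted. Step 3 applies componentwise. Since only Step 2 needed dimension at least three, the same argument proves (a) for compact framed submanifolds of codimension $m$ in $\mathbb R^n$, $n\ge m$. One starts from a defining map on a tubular neighbourhood, and the framing is preserved up to homotopy.

**Cutting.** Radial projection of $Z$ from a point off $Z$ is not onto $S^{d-1}$, because $\dim Z\le d-2$. Hence $Z$ misses a half-line, and the normal form of Section 4 applies.

Fix a framing of $Z$. It induces framings of the slices $N_i$, which we realize by profiles $\psi_i$. After a homotopy, the framing of $Z$ equals $D\psi_i$ on the product regions.

For a piece $Y$, take a map $f$ that vanishes on $Y$ and whose differential along $Y$ is this framing. Interpolate between $f$, $2^p\psi_-$ and $\psi_+$ as before. Along $Y$, the differential of the interpolation $F$ is a positive multiple of the framing. So $F$ has no other zeros near $Y$.

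Let $K$ be the union of a thin closed neighbourhood of $Y\cap\{|x_1|\le T\}$ and the half-cylinders $\{\pm x_1\ge T,\ x'\in D_\pm\}$. Pulling $(F,K)$ back by $\mathcal S_s$, and increasing $T$, gives the required corner.

**Conclusion.** The estimates of Sections 5 and 6 apply componentwise, with $|u|^2u$ in place of $u^3$. Only the first assertion of Lemma 8 is needed. Lemma 4 then gives a bounded solution that vanishes transversally on $\Phi(Z)$. ∎
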